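\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\LL}{\mathcal L}
\newcommand{\B}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\dB}{d_{\rm B}}
\newcommand{\dI}{d_{\rm I}}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\hull}{hull}
\DeclareMathOperator{\rk}{rk}

\title{Interval approximation of diagonal barcodes:\\ exactness for two parameters and optimal bounds for more}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
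A multi-parameter persistence module need not split into intervals, but one can look for an interval decomposable module with nearly the same barcodes along diagonal lines. Loiseaux, Carri\`ere and Blumberg obtain such a module, with error $2\delta$, from a compatible matching of bars on a $\delta$-grid of lines. They construct these matchings for $n=2$ parameters and conjecture that they exist for all $n$.

We determine what can be guaranteed without a matching hypothesis. For $n=2$ the error can be made zero, for every pointwise finite dimensional module. For general $n$, a connected family of diagonal lines has this property if and only if it is a real tree in the tropical metric. For every $n\ge3$ the conjectured guarantee fails, on an open and dense set of finitely presented modules. We then find its optimal replacement: $\Theta(\delta^{2-n})$ interval decomposable modules are sufficient, and in the worst case necessary, for each diagonal barcode over the unit cube to be within $\delta$ of one of them. Finally, for $n=3$, it is NP-hard to approximate within any factor the least error that a single interval decomposable module can achieve.
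\end{abstract}

\section{Introduction}

Persistent homology describes a data set by following the homology of a nested family of spaces built on it. The outcome is a diagram of vector spaces, called a persistence module. Its use in topological data analysis depends on having summaries of this diagram that can be computed and drawn.

\paragraph*{One parameter.}
A module over $\R$ with finite dimensional vector spaces is a direct sum of interval modules~\cite{CB}. The intervals form its barcode. They determine the module, and each can be read as the lifetime of a feature.

\paragraph*{Several parameters.}
Over $\R^n$ with $n\ge2$, a collection of regions cannot in general even reproduce the ranks of a module $M$ \cite[Section 4.1]{BoL}. Loiseaux, Carri\`ere and Blumberg~\cite{LCB} ask instead for an interval decomposable module $N$ that makes the error
\[
E_{M,N}(l):=\dB\big(\B(M|_l),\B(N|_l)\big)
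\]
small on every \emph{diagonal} line $l$, that is, every line with direction $\one=(1,\dots,1)$. Their algorithm \texttt{MMA} slices a finitely presented module along a $\delta$-grid of diagonal lines, links bars across lines with a matching function, and builds a summand from each linked family. Their main guarantee \cite[Section 4.1]{LCB} is that, when the matching function is \emph{compatible},
\begin{equation}\label{eq:lcb}
E_{M,N}(l)\le2\delta\qquad\text{for every diagonal line }l.
\end{equation}
They obtain compatible matching functions for $n=2$ from vineyards, and leave their existence for $n>2$ as a conjecture \cite[Sections 4.1, 6.2 and 8]{LCB}.

\paragraph*{Contributions.}
Our approach is to study the geometry of the space of diagonal lines. The distance $\rho$ between the lines through $p$ and $q$ is $\max_i(p_i-q_i)-\min_i(p_i-q_i)$, known as the tropical metric. Matchings can be glued along trees in this metric, while any four lines that do not form a tree metric carry an obstruction. This leads to four results, all over an arbitrary field.

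\begin{enumerate}
\item \textbf{For two parameters, no error is needed} (Corollary~\ref{cor:two}). Every pointwise finite dimensional module $M$ over $\R^2$ admits an interval decomposable $N$ with
\[
N|_l\cong M|_l\qquad\text{for every diagonal line }l.
\]
For any $n$, if $N$ is only known to be exact on a $\delta$-grid, the sharp error bound on the region covered by the grid is $(1-1/n)\delta$ (Proposition~\ref{prop:grid}).

\item \textbf{We characterize the connected families of lines on which approximation is always possible} (Theorem~\ref{thm:char}). They are the real trees for $\rho$. For each $n\ge3$, there is an open dense set of finitely presented modules for which no interval decomposable $N$ satisfies \eqref{eq:lcb} once $\delta$ is small (Corollary~\ref{cor:generic}). This disproves the conjecture.

\item \textbf{We give the optimal unconditional guarantee for every $n$} (Theorem~\ref{thm:main}, our main result). Every pointwise finite dimensional $M$ admits $O(\delta^{2-n})$ interval decomposable modules $N_j$ with
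\[
\min_jE_{M,N_j}(l)\le\delta\qquad\text{for every diagonal line $l$ meeting }[0,1]^n.
\]
The order $\delta^{2-n}$ cannot be improved, even for finitely presented modules of pointwise dimension at most $2$ supported in $[0,1]^n$. Indeed, among the $\Theta(\delta^{1-n})$ grid lines in a fixed window, one interval decomposable module may be accurate on only $O(1/\delta)$.

\item \textbf{Recognizing the modules that can be approximated is NP-hard} for $n=3$, already in pointwise dimension $3$ (Theorem~\ref{thm:hard}).
\end{enumerate}

\paragraph*{Related work.}
Following bars through a one-parameter family goes back to vineyards~\cite{CEM}. Hull, Payne and Weighill~\cite{HPW} recently obtained vine decompositions for vineyards over real trees. For finitely presented modules, the positive half of Theorem~\ref{thm:char} is close to these works and to the vineyard analysis in~\cite{LCB}. Our version allows infinitely many bars, preserves open and closed endpoints, and produces intervals of $\R^n$. It rests on the matching theorem of Bauer and Lesnick~\cite{BL15,BL20}. A different description of two-parameter modules, by curves of births and deaths, is given in~\cite{BOST}.

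Cerri, Ethier and Frosini~\cite{CEF} discovered that bars can be permuted along a loop of slices of varying slope. Hickok \cite[Proposition 5.3]{Hic} used such monodromy to build families of persistence diagrams with no nontrivial global section; see also \cite{CFSW,GM}. Our obstruction uses the same algebraic mechanism, and its final parity contradiction has the pattern of the Popescu--Rohrlich box~\cite{PR}. What we add is that it can be placed on any four parallel lines violating the four-point condition, with an error proportional to the violation and with no assumption on the lines in between. This is what makes the optimal bound accessible. The summation over scales in that bound is inspired by Jones's traveling salesman theorem~\cite{Jon}, which we do not use directly.

\paragraph*{Outline.}
Section~\ref{sec:back} fixes notation. Section~\ref{sec:exact} constructs exact models, and Section~\ref{sec:obs} presents the obstruction. The optimal bound is proved in Section~\ref{sec:opt} and the hardness result in Section~\ref{sec:hard}.

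\section{Background}\label{sec:back}

This section collects the definitions and two elementary lemmas on the error $E_{M,N}$.

\paragraph*{Modules and intervals.}
Fix a field $k$. We give $\R^n$ the product order and the standard basis $e_1,\dots,e_n$, and always assume $n\geq 2$. A \emph{module} is a functor from $\R^n$ to $k$-vector spaces. We abbreviate pointwise finite dimensional to p.f.d.\ and finitely presented to f.p.

A subset $A$ of a poset is \emph{convex} if $x\le z\le y$ and $x,y\in A$ imply $z\in A$. It is an \emph{interval} if it is also nonempty and connected under comparability. For convex $A$, let $k^A$ be the module equal to $k$ on $A$, with identity maps, and to $0$ elsewhere. A module is \emph{interval decomposable} if it is a direct sum, of any cardinality, of modules $k^I$ with $I$ an interval. Splitting $A$ into components shows that every $k^A$ is interval decomposable.

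For convex $Q$, we write $M_Q$ for the module that agrees with $M$ on $Q$ and vanishes elsewhere. It is f.p.\ when $M$ is f.p.\ and $Q$ is a product of bounded intervals $[a_i,b_i)$.

\paragraph*{Distances.}
An \emph{$\eps$-matching} of two barcodes is a partial bijection with two properties. Every bar containing a closed segment of length $2\eps$ is matched, and matched bars $J,J'$ satisfy $J\subseteq J'+[-\eps,\eps]$ and $J'\subseteq J+[-\eps,\eps]$. The bottleneck distance $\dB$ is the infimum of the $\eps$ for which one exists. We write $\dI$ for the interleaving distance. We use algebraic stability in the following form~\cite{BL15,BL20}: \emph{if two p.f.d.\ modules over $\R$ are $\eps$-interleaved, then their barcodes admit an $\eps$-matching.}

\paragraph*{The space of diagonal lines.}
Let $\LL$ be the set of diagonal lines. We parametrize $l\in\LL$ by $l(t)=p_l+t\one$, where $p_l$ has last coordinate $0$, and call $t$ the \emph{time}. Put $d(l,l')=\max_i(p_l-p_{l'})_i\ge0$. This function satisfies the triangle inequality, and
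\begin{equation}\label{eq:order}
l(s)\le l'(t)\iff t\ge s+d(l,l').
\end{equation}
The tropical metric is $\rho(l,l')=d(l,l')+d(l',l)$. All distances and diameters in $\LL$ refer to $\rho$. A set is \emph{$s$-separated} if its distinct points are at distance at least $s$.

Since $(\LL,\rho)$ is a normed space of dimension $n-1$, we have the usual volume bounds. For $\lambda\ge1$, a set of diameter at most $\lambda s$ can be split into at most $C_n\lambda^{n-1}$ sets of diameter at most $s$. If it is $s$-separated, it has at most $C_n\lambda^{n-1}$ points. Here and below, $C_n$ and $c_n$ denote positive constants depending only on $n$, whose values may change between occurrences.

\begin{definition}[Models]
Let $M$ be p.f.d.\ and $\Lambda\subseteq\LL$. An interval decomposable module $N$ is an \emph{$\eps$-model} of $M$ on $\Lambda$ if $E_{M,N}\le\eps$ on $\Lambda$. It is an \emph{exact model} on $\Lambda$ if $N|_l\cong M|_l$ for all $l\in\Lambda$. We let $\err(M)$ be the infimum of the $\eps$ for which $M$ has an $\eps$-model on $\LL$.
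\end{definition}

\paragraph*{Two properties of the error.}
Given $l,l'\in\LL$, put $\hat l'(t)=l'\big(t+\tfrac12(d(l,l')-d(l',l))\big)$. By \eqref{eq:order},
\begin{equation}\label{eq:sym}
l(s)\le\hat l'(t)\iff t\ge s+\tfrac12\rho(l,l')\iff\hat l'(s)\le l(t).
\end{equation}
This gives a form of the standard stability of slices; compare~\cite{Lan}. In both lemmas, $M$ is p.f.d.\ and $N=\bigoplus_jk^{I_j}$ is interval decomposable.

\begin{lemma}\label{lem:lip}
For all $l,l'\in\LL$, one has $E_{M,N}(l')\le E_{M,N}(l)+\rho(l,l')$.
\end{lemma}

\begin{proof}
By \eqref{eq:sym}, the restrictions of any module to $l$ and $\hat l'$ are $\frac12\rho(l,l')$-interleaved. Apply algebraic stability to $M$ and to each summand of $N$, and then use the triangle inequality for $\dB$.
\end{proof}

\begin{lemma}[Transfer of ranks]\label{lem:transfer}
Suppose that $E_{M,N}(l)<\eps$, that $t-s\ge2\eps$, and that every endpoint in $\B(M|_l)$ is at distance at least $\eps$ from both $s$ and $t$. Then
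\[
\#\{j:\ l(s),l(t)\in I_j\}=\rk\big(M_{l(s)}\to M_{l(t)}\big).
\]
\end{lemma}

\begin{proof}
The two sides count the bars containing $[s,t]$ in the two barcodes. In an $\eps'$-matching with $\eps'<\eps$, all such bars are matched. Corresponding endpoints of matched bars lie strictly on the same side of $s$, and likewise of $t$. So one bar of a matched pair contains $[s,t]$ exactly when the other does.
\end{proof}

\section{Exact models on trees of lines}\label{sec:exact}

In this section we describe exact models by matchings, and construct them on real trees. Recall that a \emph{real tree} is a metric space in which any two points are joined by a unique arc, and this arc is isometric to a segment.

\subsection{Coherent matchings}

Let $M$ be p.f.d. For $\Lambda\subseteq\LL$, let $|\Lambda|\subseteq\R^n$ be the union of its lines. Let $\B_\Lambda$ be the disjoint union of the barcodes $\B(M|_l)$ for $l\in\Lambda$. We view each bar as a subset of its line, and treat repeated bars as distinct.

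\begin{definition}[Coherent matching]
A \emph{coherent matching} on $\Lambda$ is an equivalence relation on $\B_\Lambda$ such that:
\begin{itemize}
\item[(C1)] each class contains at most one bar on each line;
\item[(C2)] the union of the bars in each class is convex in the poset $|\Lambda|$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:coh}
The following are equivalent: \textup{(i)} $M$ has an exact model on $\Lambda$; \textup{(ii)} there is a coherent matching on $\Lambda$; \textup{(iii)} there is a coherent matching on every finite subset of $\Lambda$.
\end{lemma}

\begin{proof}
Grouping the bars of an exact model by summand gives a coherent matching. Conversely, for a class $C$ of a coherent matching, put
\[
\hull(C)=\{z\in\R^n:\ x\le z\le y\text{ for some }x,y\in\textstyle\bigcup C\}.
\]
This set is convex, and by (C2) it meets $|\Lambda|$ exactly in $\bigcup C$. By (C1), $\bigoplus_Ck^{\hull(C)}$ is an exact model. Thus (i) and (ii) are equivalent. Restriction gives (ii)$\Rightarrow$(iii).

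Assume (iii). The equivalence relations on $\B_\Lambda$ form a closed subset of the compact space $\{0,1\}^{\B_\Lambda\times\B_\Lambda}$. For finite $F\subseteq\Lambda$, let $X_F$ consist of those whose restriction to $\B_F$ is coherent. It is nonempty, since a coherent matching on $F$ extends by singleton classes.

The set $X_F$ is also closed. This is clear for (C1). An instance of (C2) concerns two bars $J,J'$, possibly equal, and a point $z\in|F|$ lying above a point of $J$ and below a point of $J'$. It says that if $J\sim J'$, then $J$ is equivalent to a bar containing $z$. Only $\dim M_z<\infty$ bars contain $z$, so this is a closed condition.

Since $X_{F\cup F'}\subseteq X_F\cap X_{F'}$, some relation lies in every $X_F$. It is coherent on $\Lambda$, because each instance of (C1) or (C2) involves at most three lines.
\end{proof}

For f.p.\ modules and finite $\Lambda$, the hulls are unions of rectangles spanned by birthpoints and deathpoints. This is the construction used by the implemented version of \texttt{MMA} \cite[Section 3.3]{LCB}.

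\subsection{Existence on real trees}

\begin{proposition}[Exact models]\label{prop:tree}
If $\Lambda\subseteq\LL$ is a real tree for $\rho$, then every p.f.d.\ module has an exact model on $\Lambda$.
\end{proposition}

\begin{proof}
\textbf{Two lines.} Parametrize distinct lines $l,l'$ as in \eqref{eq:sym}, put $\eps=\rho(l,l')/2$, and take an $\eps$-matching of their barcodes. Its pairs and its unmatched bars are the classes of a relation satisfying (C1). To check (C2), let $x\le z\le y$ with $x,y$ in the union of a class. By symmetry we may take $z=l(t)$.

Suppose the class is a pair $J\subseteq l$, $J'\subseteq l'$. If $x\in J'$, then $x$ has time at most $t-\eps$, so $J$ has a point of time at most $t$. The same is true if $x\in J$. Likewise $J$ has a point of time at least $t$, so $z\in J$. If the class is a single bar on $l$, then $z$ belongs to it. Finally, the class cannot be a single bar on $l'$: that bar would contain $[t-\eps,t+\eps]$ and so would be matched.

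\medskip\noindent\textbf{Attaching a leaf.}
Let $F$ be a finite set of lines carrying a coherent matching. Let $l\in F$ and $l'\notin F$ satisfy
\begin{equation}\label{eq:leaf}
\rho(l',m)=\rho(l',l)+\rho(l,m)\qquad\text{for all }m\in F.
\end{equation}
Then the triangle inequalities for $d(l',m)$ and $d(m,l')$ through $l$ are both equalities. Put $X_1=|F|$ and $X_2=l\cup l'$. By \eqref{eq:order}, whenever a point of $X_1$ and a point of $X_2$ are comparable, some point of $l$ lies between them.

Take a coherent matching on $\{l,l'\}$, and merge two classes when they share a bar on $l$. Condition (C1) still holds. Let $A$ be the union of a resulting class, and let $x\le z\le y$ with $x,y\in A$ and $z\in X_1\cup X_2$. Each $A\cap X_i$ is convex in $X_i$.

If $A\cap l=\varnothing$, then $A$ lies in a single $X_i$. We must have $z\in X_i$, since otherwise a point of $l$ would lie between $x$ and $y$ and would belong to $A$. Hence $z\in A$.

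If $A\cap l\ne\varnothing$, pick $w$ in it. Suppose first that $z\in l$. Then $w\le z\le y$ or $x\le z\le w$, and either triple lies in a single $X_i$, so $z\in A$. Now let $z\in X_i$ be arbitrary. If $x\notin X_i$, replace $x$ by a point of $l$ between $x$ and $z$; this point is in $A$ by the previous case. Do the same for $y$. Convexity in $X_i$ gives $z\in A$. So $F\cup\{l'\}$ carries a coherent matching.

\medskip\noindent\textbf{The whole tree.}
A finite subset of $\Lambda$ lies in the vertex set of a finite subtree. List the vertices so that each one after the first is adjacent to an earlier one. Each addition satisfies \eqref{eq:leaf}, so the vertex set carries a coherent matching. Lemma~\ref{lem:coh} finishes the proof.
\end{proof}

\begin{corollary}[Two parameters]\label{cor:two}
Every p.f.d.\ module over $\R^2$ has an exact model on $\LL$. If the module is f.p., the model can be chosen f.p.
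\end{corollary}

\begin{proof}
For $n=2$, the space $\LL$ is isometric to $\R$. This gives the first statement.

For the second, we follow vines as in \cite{CEM,LCB}. Fix a finite presentation with $m$ generators. The line $l_u(t)=(u+t,t)$ enters the upset of a grade $a$ at time $f_a(u)=\max(a_1-u,a_2)$. Cut $\R$ at all numbers $a_1-a'_2$, where $a,a'$ are grades of the presentation. On each closed piece, the functions $f_a$ are affine and can be sorted in one fixed order. Column reduction in this order gives $m$ pairs $(f_g,f_h)$ or $(f_g,\infty)$, one per generator, whose nonempty intervals form the barcode throughout the piece.

At a cut point, the two adjacent lists have the same multiset of left endpoints and the same nonempty intervals. Hence they agree as multisets of pairs. Concatenating them gives $m$ pairs of continuous functions $b_i\le b'_i$, where possibly $b'_i\equiv\infty$. Each finite function has finitely many pieces, with slopes $-1$ or $0$, starting with $-1$ and ending with $0$. Thus $U_i=\{l_u(t):t\ge b_i(u)\}$ is a finitely generated upset, as is the set $U'_i\subseteq U_i$ defined by $b'_i$. The module $\bigoplus_ik^{U_i\setminus U'_i}$ is an f.p.\ exact model.
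\end{proof}

\subsection{The sharp error on a grid}

As in~\cite{LCB}, let $L_\delta(K^\delta)$ be the set of diagonal lines meeting both $\delta\Z^n$ and the $\ell_\infty$-neighborhood of radius $\delta$ of a compact set $K$.

\begin{proposition}[Grid error]\label{prop:grid}
If $N$ is an exact model of a p.f.d.\ module $M$ on $L_\delta(K^\delta)$, then $E_{M,N}(l)\le(1-1/n)\delta$ for every diagonal line $l$ meeting $K$. The constant is optimal.
\end{proposition}

\begin{proof}
Modulo $\delta$, the $n$ coordinates of $p_l$ leave a gap of length at least $\delta/n$. So a line through $\delta\Z^n$ lies within distance $(1-1/n)\delta$ of $l$. It belongs to $L_\delta(K^\delta)$, and Lemma~\ref{lem:lip} applies.

For optimality, let $M$ be free on one generator at $g=\frac\delta n(0,1,\dots,n-1)\in K$, and let $l$ pass through $g$. For $v\in\delta\Z^n$, the coordinates of $g-v$ are distinct multiples of $\delta/n$. So all grid lines are at distance at least $(1-1/n)\delta$ from $l$. Let $N$ be given by the hull of the bars on the grid. By \eqref{eq:order}, its bar on $l$ starts later than that of $M$ by exactly the distance from $l$ to the grid.
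\end{proof}

\section{An obstruction on four lines}\label{sec:obs}

We now show that the tree hypothesis is necessary. For four lines, write $\rho_{ij}=\rho(l_i,l_j)$ and $d_{ij}=d(l_i,l_j)$. Their \emph{defect} $\Delta$ is the difference between the two largest of
\[
\rho_{12}+\rho_{34},\qquad\rho_{13}+\rho_{24},\qquad\rho_{14}+\rho_{23}.
\]
Thus each sum is at most the maximum of the other two plus $\Delta$. The defect is zero if two of the lines coincide.

\begin{proposition}[Four-line obstruction]\label{prop:four}
Let $l_1,\dots,l_4$ have diameter at most $r$ and defect $\Delta>0$. Let $z\in l_1$ and $Q=z+[-3r,15r)^n$. There is a module $G$ with two generators and two relations such that
\[
\max_{1\le i\le4}E_{M,N}(l_i)\ge\Delta/8
\]
for every p.f.d.\ module $M$ with $M_Q\cong G_Q$ and every interval decomposable module $N$.
\end{proposition}

\subsection{Construction of the obstruction}

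The next lemma provides the grades. The \emph{entry time} of a point $g$ on a line $l$ is the least $t$ with $g\le l(t)$.

\begin{lemma}\label{lem:lock}
Let $l_1,\dots,l_4$ have diameter at most $r$, and suppose $\rho_{13}+\rho_{24}\ge\rho_{12}+\rho_{34}+8\eps$ with $\eps>0$. There are points $g,g'$ on these lines whose entry times $f_i,f'_i$ on $l_i$ lie in $[-r,2r]$ and satisfy:
\begin{enumerate}
\item[(i)] $f_i+2\eps\le f'_i$ for $i=1,2$, and $f'_i+2\eps\le f_i$ for $i=3,4$;
\item[(ii)] with $s_i=\min(f_i,f'_i)+\eps$, the points $l_1(s_1),l_2(s_2)$ are comparable, and so are $l_3(s_3),l_4(s_4)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The numbers $\kappa=d_{13}+d_{42}-d_{12}-d_{43}$ and $\kappa'=d_{24}+d_{31}-d_{21}-d_{34}$ have sum at least $8\eps$. The relabeling $1\leftrightarrow2$, $3\leftrightarrow4$ swaps them and preserves the statement, so we may assume $\kappa\ge4\eps$. Put
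\[
c=\tfrac12(d_{12}-d_{42}+d_{13}-d_{43})\in[-r,r],\qquad g=l_1(0),\qquad g'=l_4(c).
\]
Then $f_i=d_{1i}$ and $f'_i=c+d_{4i}$ lie in $[-r,2r]$, and $f'_2-f_2=f_3-f'_3=\kappa/2$. The triangle inequality gives
\[
f'_1-f_1=c+d_{41}\ge c+d_{42}-d_{12}=\kappa/2,\qquad
f_4-f'_4=d_{14}-c\ge d_{13}-d_{43}-c=\kappa/2.
\]
This proves (i). Since $s_2=s_1+d_{12}$ and $s_3=s_4+d_{43}$, item (ii) follows from \eqref{eq:order}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:four}]
Translate along $\one$ so that $z=l_1(0)$. Relabel $l_2,l_3,l_4$ so that $\rho_{13}+\rho_{24}$ is the largest sum. Put $\eps=\Delta/8\le r/4$.

\medskip\noindent\textbf{The module.}
Lemma~\ref{lem:lock} gives points $g,g'$ and times $s_i$. Apply it again to $(l_1,l_4,l_3,l_2)$ and translate the result by $10r\one$. This gives points $h,h'$ and a time $t_i\in[9r,12r]$ on each $l_i$. The point $h$ enters first on $l_1,l_4$, and $h'$ enters first on $l_2,l_3$. Put $x_i=l_i(s_i)$ and $y_i=l_i(t_i)$. Each of the pairs
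\begin{equation}\label{eq:pairs}
\{x_1,x_2\},\qquad\{y_2,y_3\},\qquad\{x_3,x_4\},\qquad\{y_4,y_1\}
\end{equation}
consists of comparable points. The points $h,h'$ lie on the four lines at times at least $9r$, so they are above both $g$ and $g'$.

Let $G$ have generators $v$ at $g$ and $v'$ at $g'$, and relations $v=0$ at $h$ and $v+v'=0$ at $h'$. At $x_1,x_2$ only $v$ is present, and at $x_3,x_4$ only $v'$. At $y_1,y_4$ only the first relation is present, and at $y_2,y_3$ only the second. The ranks of $G$ along $l_i$ are therefore as follows.
\[
\begin{array}{c|ccccc}
\text{times}&3r\to8r&4r\to7r&s_i\to7r&4r\to t_i&s_i\to t_i\\\hline
\text{rank}&2&2&1&1&0\text{ if }i=1,\ \ 1\text{ if }i\neq1
\end{array}
\]
All these times lie in $[-r,12r]$ and are at distance at least $\eps$ from the four entry times. The box $Q$ contains $l_i([-2r,13r])$. So $M$ has the same ranks, and the endpoints of $\B(M|_{l_i})$ are at distance at least $\eps$ from these times.

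\medskip\noindent\textbf{The contradiction.}
Suppose that $E_{M,N}(l_i)<\eps$ for all $i$. By Lemma~\ref{lem:transfer}, each entry of the table counts the summands of $N$ whose supports contain the two corresponding points. Exactly two summands contain $l_1(3r)$ and $l_1(8r)$. By convexity they contain $l_i(4r)$ and $l_i(7r)$ for every $i$. By the second column, no other summand contains both of these points. Consequently, the last three columns count only these two summands.

Exactly one of the two contains $x_i$; call it $\xi_i$. Exactly one contains $y_i$; call it $\zeta_i$. If $x_i\le x_j$, then $x_i\le x_j\le l_j(4r)$, so convexity gives $\xi_i=\xi_j$. Similarly, comparable points $y_i,y_j$ have $\zeta_i=\zeta_j$. The last column says that $\xi_i=\zeta_i$ exactly when $i\ne1$. But \eqref{eq:pairs} now yields
\[
\xi_1=\xi_2=\zeta_2=\zeta_3=\xi_3=\xi_4=\zeta_4=\zeta_1,
\]
a contradiction.
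\end{proof}

\subsection{Consequences for the approximation guarantee}

\begin{theorem}[Characterization]\label{thm:char}
For a nonempty connected set $\Lambda\subseteq\LL$, the following are equivalent:
\begin{enumerate}
\item[(i)] every p.f.d.\ module has an exact model on $\Lambda$;
\item[(ii)] every module with two generators and two relations has an $\eps$-model on $\Lambda$ for all $\eps>0$;
\item[(iii)] $(\Lambda,\rho)$ is a real tree.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (i) implies (ii). By Proposition~\ref{prop:four} with $M=G$, item (ii) forces all quadruples in $\Lambda$ to have defect zero. A connected metric space with this property is a real tree \cite[Theorem 3.40]{Eva}. Finally, (iii) implies (i) by Proposition~\ref{prop:tree}.
\end{proof}

\begin{example}\label{ex:square}
For $n\ge3$, the lines through $0$, $e_1$, $e_1+e_2$, $e_2$ have diameter $2$, and their three sums are $2,3,2$. So $\Delta=1$. For $n=3$, the construction gives generators $v$ at $(0,0,0)$ and $v'$ at $(-\frac12,\frac12,-\frac12)$. The relations are $v=0$ at $(20,20,20)$ and $v+v'=0$ at $(\frac{41}2,\frac{39}2,\frac{39}2)$. For this module, \eqref{eq:lcb} is impossible when $\delta<1/16$.
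\end{example}

\begin{corollary}[Generic failure]\label{cor:generic}
For $n\ge3$, the modules with $\err(M)>0$ form an open and dense subset of the f.p.\ modules for $\dI$.
\end{corollary}

\begin{proof}
Interleavings restrict to diagonal lines, so $\err(M)\le\err(M')+\dI(M,M')$. This gives openness. For density, scale the lines of Example~\ref{ex:square} by $\lambda>0$ and take $r=2\lambda$. Given an f.p.\ module $M$, choose $z\in l_1$ so low that $M$ vanishes on $Q$. Then $\err(M\oplus G_Q)\ge\lambda/8$, while $\dI(M,M\oplus G_Q)\le18\lambda$.
\end{proof}

\begin{remark}
The first step of Proposition~\ref{prop:tree} matches the bars on any \emph{two} lines coherently, for every $n$. The proof of \eqref{eq:lcb} in~\cite{LCB} needs more, namely compatibility among all the bars gathered in a summand. It is this global requirement that can fail. Corollary~\ref{cor:generic} rules out the conclusion \eqref{eq:lcb} itself, so no other notion of matching can restore it.
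\end{remark}

\section{The optimal guarantee for $n$ parameters}\label{sec:opt}

Since one model is not enough for $n\ge3$, we ask how many are needed, and on how many lines a single one can be accurate. Let $W\subseteq\LL$ be the closed ball of radius $1/2$ around the line $\R\one$. Equivalently, $W$ is the set of diagonal lines meeting $[\frac14,\frac34]^n$.

\begin{theorem}[Optimal approximation]\label{thm:main}
Let $n\ge2$ and $0<\delta\le1$.
\begin{enumerate}
\item[(i)] For every p.f.d.\ module $M$, there are at most $(2/\delta+2)^{n-2}$ interval decomposable modules $N_j$ such that $\min_jE_{M,N_j}(l)\le\delta$ for every diagonal line $l$ meeting $[0,1]^n$. Moreover, $M$ has an exact model on some $\delta$-separated subset of $W$ with at least $1/\delta$ elements.

\item[(ii)] There are a p.f.d.\ module $M^*$, independent of $\delta$, and an f.p.\ module $M^*_\delta$ with the following properties. Both are supported in $[0,1]^n$ and have pointwise dimension at most $2$. If either has a $\delta$-model on a $\delta$-separated set $S\subseteq W$, then
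\[
\#S\le C_n/\delta.
\]
In particular, each of them requires at least $c_n\delta^{2-n}$ modules in \textup{(i)}.
\end{enumerate}
\end{theorem}

For (ii), we pack copies of the obstruction into the cube at all scales. They force $S$ to be closer and closer to a tree metric at small scales. We first show that such a set has $O(1/\delta)$ points.

\subsection{Counting lemmas}

For a finite set $S\subseteq\LL$, let $P(s)$ be the least number of parts in a partition of $S$ into sets of diameter at most $s$.

\begin{lemma}[Halving the scale]\label{lem:step}
Let $0<s\le R$. Suppose that every quadruple in $S$ of diameter at most $3R$ has defect at most $\eta$. Then
\[
P(s/2+7\eta)\le2P(s)+C_nP(R).
\]
\end{lemma}

\begin{proof}
Define the excess $\ex(a,x,c)=\rho(a,x)+\rho(x,c)-\rho(a,c)$. Suppose that $a,c,x,y\in S$ have diameter at most $3R$, and that $\ex(a,x,c)$ and $\ex(a,y,c)$ are at most $\tau$. The bound on the defect gives
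\[
\rho(x,y)+\rho(a,c)\le\max\{\rho(a,x)+\rho(y,c),\ \rho(a,y)+\rho(x,c)\}+\eta,
\]
and therefore
\begin{equation}\label{eq:flat}
\rho(x,y)\le|\rho(a,x)-\rho(a,y)|+\tau+\eta.
\end{equation}
Fix a partition realizing $P(s)$. Call a part \emph{branched} if it contains a triple whose three excesses all exceed $6\eta$.

\medskip\noindent\textbf{Unbranched parts split in two.}
Let $a,c$ realize the diameter of an unbranched part. For any $x$ in the part, $\ex(a,x,c)$ is the smallest excess of the triple, so it is at most $6\eta$. Divide the part according to whether $\rho(a,x)\le s/2$. By \eqref{eq:flat}, both pieces have diameter at most $s/2+7\eta$.

A branched part splits into at most $C_n$ sets of diameter at most $s/2$. It remains to show that at most $C_n$ branched parts meet any given set of diameter at most $R$. The union of these parts has diameter at most $3R$.

\medskip\noindent\textbf{Reduction to separated parts.}
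The parts at distance less than $s$ from a given part have a union of diameter at most $5s$. There are at most $C_n$ of them, since otherwise repartitioning that union would contradict minimality. By greedy selection, it thus suffices to bound the number $m$ of branched parts $Y_1,\dots,Y_m$ that are pairwise at distance at least $s$ and have a union of diameter at most $3R$.

\medskip\noindent\textbf{There are few such parts.}
In each $Y_u$, choose a triple $x^u_1,x^u_2,x^u_3$ witnessing that it is branched. We have $\rho(x,y)=\max_\phi(\phi(y)-\phi(x))$, where $\phi$ ranges over the at most $n^2$ functions $l\mapsto(p_l)_i-(p_l)_j$. Color each pair $u<v$ by a triple $(\phi_1,\phi_2,\phi_3)$ satisfying
\[
\rho(x^u_i,x^v_i)=\phi_i(x^v_i)-\phi_i(x^u_i)\qquad(i=1,2,3).
\]
There are at most $n^6$ colors. By Ramsey's theorem, if $m$ exceeds a constant depending only on $n$, there is a monochromatic triangle $u<v<w$. Put $a_i=x^u_i$, $x_i=x^v_i$ and $c_i=x^w_i$. Then $\ex(a_i,x_i,c_i)=0$ for $i=1,2,3$.

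In the quadruple $a_1,a_i,x_1,x_i$, the sum $\rho(a_1,a_i)+\rho(x_1,x_i)$ is at most $2s$, and the other two sums are at least $2s$. The same holds with $c$ in place of $a$. Hence
\begin{align*}
\rho(a_1,x_i)+\rho(a_i,x_1)&\le\rho(a_1,x_1)+\rho(a_i,x_i)+\eta,\\
\rho(c_1,x_i)+\rho(c_i,x_1)&\le\rho(c_1,x_1)+\rho(c_i,x_i)+\eta.
\end{align*}
The right sides add up to $\rho(a_1,c_1)+\rho(a_i,c_i)+2\eta$. Since $\rho(a_i,x_1)+\rho(c_i,x_1)\ge\rho(a_i,c_i)$, we obtain $\ex(a_1,x_i,c_1)\le2\eta$ for each $i$.

Rename $x_1,x_2,x_3$ as $x,y,z$, in increasing order of distance from $a_1$. By \eqref{eq:flat},
\[
\rho(x,y)+\rho(y,z)\le\rho(a_1,z)-\rho(a_1,x)+6\eta\le\rho(x,z)+6\eta.
\]
This contradicts the choice of the triple in $Y_v$. So $m\le C_n$.
\end{proof}

\begin{lemma}[Almost tree-like sets are small]\label{lem:count}
Let $A\ge1$ and $0<\alpha,\delta\le1$. Let $S\subseteq\LL$ be $\delta$-separated, with diameter at most $1$. Suppose that every quadruple in $S$ has defect at most $A(\delta+D^{1+\alpha})$, where $D$ is its diameter. Then $\#S\le C/\delta$, with $C$ depending only on $n,A,\alpha$.
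\end{lemma}

\begin{proof}
All constants in this proof depend only on $n,A,\alpha$. Put $\gamma=\alpha/(2+\alpha)$, so that $(1-\gamma)(1+\alpha)=1+\gamma$. For $s\le1$, Lemma~\ref{lem:step} applies with $R=s^{1-\gamma}$ and $\eta=9A(\delta+s^{1+\gamma})$.

Set $s_0=(504A)^{-1/\gamma}$. As long as $s_i\ge504A\delta$, define
\[
\theta_i=126A(\delta/s_i+s_i^\gamma),\qquad s_{i+1}=(1+\theta_i)s_i/2.
\]
By induction, $\theta_i\le1/2$ and $s_i/2\le s_{i+1}\le3s_i/4$. So there is a first index $J$ with $s_J<504A\delta$. Either $J=0$ or $s_J\ge252A\delta$, and in both cases $s_J\ge\delta/C$. Comparison with geometric series gives
\begin{equation}\label{eq:sum}
\sum_{i<J}(\theta_i+s_i^\gamma)\le C.
\end{equation}

Let $m_i=\max_{j\le i}s_jP(s_j)$. Then $m_0\le C$. We claim that $P(R)\le Cm_i/R$ for $s_i\le R\le1$. If $R\ge s_0$, this follows from $P(R)\le P(s_0)\le m_i/s_0$. Otherwise some $j\le i$ satisfies $s_j\le R\le2s_j$, and $P(R)\le P(s_j)\le2m_i/R$.

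For $i<J$, Lemma~\ref{lem:step} now gives
\[
s_{i+1}P(s_{i+1})\le\frac{(1+\theta_i)s_i}2\big(2P(s_i)+CP(s_i^{1-\gamma})\big)\le(1+\theta_i)(1+Cs_i^\gamma)\,m_i.
\]
By \eqref{eq:sum}, $m_J\le C$, so $P(s_J)\le C/\delta$. A $\delta$-separated set of diameter less than $504A\delta$ has at most $C$ points, and the result follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
\textbf{The upper bound.}
For any $p$, the diagonal lines through the points $p+te_1$, $t\in\R$, form a subset of $\LL$ isometric to $\R$. Call it a \emph{row}. By Proposition~\ref{prop:tree}, $M$ has an exact model on each row.

If $l$ meets $[0,1]^n$, then $p_l\in[-1,1]^{n-1}\times\{0\}$. Rounding coordinates $2,\dots,n-1$ down to multiples of $\delta$ moves $l$ by at most $\delta$, onto one of at most $(2/\delta+2)^{n-2}$ rows. Lemma~\ref{lem:lip} gives the first claim of (i). The row through the origin meets $W$ in a segment of length $1$, which gives the second.

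\medskip\noindent\textbf{Construction of $M^*$.}
Put $\alpha=1/(8n)$, $r_j=2^{-j}$ and $\mu_j=r_j^{1+\alpha}$. We use levels $j\ge j_0$, where $j_0$ is large and depends only on $n$. In particular, we require $15r_j\le1/8$ and $\mu_j\le r_j/4$. Let $X_j$ be a maximal $\mu_j$-separated subset of $W$. Let $\mathcal Q_j$ be the finite set of quadruples in $X_j$ with diameter at most $r_j$ and positive defect.

We assign pairwise disjoint boxes to all these quadruples, one at a time and in order of increasing level. Consider a quadruple in $\mathcal Q_j$. Let $l$ be its first line, and choose $z\in l\cap[\frac14,\frac34]^n$. Its candidate boxes are
\[
z+t\one+[-3r_j,15r_j)^n\subseteq[0,1]^n,\qquad|t|\le1/8.
\]
Suppose a candidate meets an earlier box $z'+[-3r_i,15r_i)^n$, where $i\le j$. Then $\|z+t\one-z'\|_\infty\le18r_i$. So this earlier box excludes a set of values of $t$ of length at most $36r_i$. Moreover, its four lines are within distance $37r_i$ of $l$. The number of such quadruples in $\mathcal Q_i$ is at most
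\[
C_n(r_i/\mu_i)^{4(n-1)}\le C_nr_i^{-1/2}.
\]
The excluded values of $t$ thus have total length at most $C_n\sum_{i\ge j_0}r_i^{1/2}$. We take $j_0$ large enough that this is less than $1/4$. Then some candidate is always available.

For each quadruple, with its box $Q$, take the module $G_Q$ from Proposition~\ref{prop:four}. Let $M^*$ be their direct sum. Since the boxes are disjoint, $M^*$ has pointwise dimension at most $2$, and $M^*_Q\cong G_Q$ for each box.

Let $M^*_\delta$ be the finite subsum over the levels with $9r_j>\delta$. It is f.p. On any diagonal line, the omitted summands have bars of length at most $2\delta$. Hence the barcodes of $M^*$ and $M^*_\delta$ are at distance at most $\delta$ on every line.

\medskip\noindent\textbf{The lower bound.}
Let $N$ be a $\delta$-model of either module on a $\delta$-separated set $S\subseteq W$. Then $E_{M^*,N}\le2\delta$ on $S$. Take a quadruple in $S$, with diameter $D>0$ and defect $\Delta$.

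If $D\le r_{j_0}/2$, choose $j\ge j_0$ with $r_j/4<D\le r_j/2$. Move each of the four lines by at most $\mu_j$ to a line of $X_j$. The new quadruple has diameter at most $r_j$. By Lemma~\ref{lem:lip}, $E_{M^*,N}\le2\delta+\mu_j$ on it. Either its defect is zero or it belongs to $\mathcal Q_j$, so by Proposition~\ref{prop:four} its defect is at most $8(2\delta+\mu_j)$. The move changes each of the three sums by at most $4\mu_j$, and the defect by at most $8\mu_j$. Therefore
\[
\Delta\le16\delta+16\mu_j\le16\delta+256D^{1+\alpha}.
\]
If $D>r_{j_0}/2$, then simply $\Delta\le2D\le C_nD^{1+\alpha}$.

Lemma~\ref{lem:count} now gives $\#S\le C_n/\delta$. Finally, $W$ contains a $\delta$-separated set of at least $c_n\delta^{1-n}$ lines. Each module $N_j$ in (i) has error at most $\delta$ on at most $C_n/\delta$ of them. So at least $c_n\delta^{2-n}$ modules are needed.
\end{proof}

\begin{remark}
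Since $M^*$ does not depend on $\delta$, we can let $\delta\to0$. Every subset of $W$ on which $M^*$ has an exact model then has finite one-dimensional Hausdorff measure, although $W$ has dimension $n-1$.
\end{remark}

\section{Hardness of finding models}\label{sec:hard}

One might still hope to run \texttt{MMA} on those modules that do have good models. This section shows that they are hard to recognize. Modules are given by finite presentations, and ours will have integer grades and coefficients in the prime field of $k$.

\begin{theorem}[Hardness]\label{thm:hard}
For f.p.\ modules $M$ over $\R^3$ of pointwise dimension at most $3$, it is NP-hard to distinguish those with an exact model on $\LL$ from those with $\err(M)\ge1/2$.
\end{theorem}

\begin{proof}
We reduce from $3$-colorability of planar graphs of maximum degree at most $4$, which is NP-complete~\cite{GJS}. Such a graph $\Gamma$ can be drawn in polynomial time in a square grid of polynomial size, with edges as internally disjoint grid paths~\cite{Val,TT}.

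\medskip\noindent\textbf{Regions.}
Scale the drawing by $20$ and orient the edges. Cut each edge at an interior point belonging to $10\Z^2$. For a vertex $u$, let $A^0_u$ consist of $u$ and the lattice points on its outgoing edges up to the cuts. Let $B^0_u$ consist of $u$ and the lattice points on its incoming edges from the cuts onward. The cut points are included in both cases.

These sets are connected in the grid. The sets $A^0_u$ and $B^0_{u'}$ meet if $u=u'$ or $u\to u'$ is an edge. Any other two are at $\ell_\infty$-distance at least $10$.

Put $\sigma(x)=x_1+x_2+x_3$, $H=\{x\in\Z^3:\sigma(x)\in\{0,1\}\}$ and $\iota(i,j)=(i,j,-i-j)$. Let $A_u$ and $B_u$ be the upward closures in $H$ of $\iota(A^0_u)$ and $\iota(B^0_u)$. They are connected under comparability, because the images of grid neighbors have a common upper bound in $H$.

A point $x\in\R^3$ with $\lfloor x\rfloor\in A_u$ lies in $\iota(A^0_u)+[0,2)^3$, and similarly for $B_u$. If a diagonal line meets both $\iota(a)+[0,2)^3$ and $\iota(b)+[0,2)^3$, then the coordinates of $\iota(a)-\iota(b)$ differ pairwise by less than $4$. They sum to zero, so $\|a-b\|_\infty<4$. Hence the $A_u$ are pairwise disjoint, as are the $B_u$, and
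\begin{equation}\label{eq:see}
x-y\in\R\one,\quad\lfloor x\rfloor\in A_u,\quad\lfloor y\rfloor\in B_{u'}\quad\Longrightarrow\quad u=u'\ \text{ or }\ u\to u'.
\end{equation}

\medskip\noindent\textbf{The module.}
Greedily color $\Gamma$ with six colors, using that planar graphs are $5$-degenerate. Assign distinct nonzero $0/1$ vectors in $V=k^3$ to the colors. This gives vectors $v_u$ that are nonparallel for adjacent vertices. For $x\in\Z^3$, define
\[
F_x=\begin{cases}V&\text{if }\sigma(x)\ge2,\\ kv_u&\text{if }x\in A_u,\\0&\text{otherwise.}\end{cases}
\]
Define $F'_x$ in the same way using the sets $B_u$. Both families increase with $x$.

Let $Z=\bigcup_u(A_u\cup B_u)$, let $w\ge1$ be the least integer with $Z\subseteq[-w,w]^3$, and put $T=10w$. Then $F'_{x-T\one}\subseteq F_x$. Set
\[
M_x=F_{\lfloor x\rfloor}/F'_{\lfloor x\rfloor-T\one}\qquad\text{for }x\in[-2T,2T)^3,
\]
with maps induced by the identity of $V$, and set $M_x=0$ elsewhere. This module is constant on the unit cubes of a grid of polynomial size, so a presentation can be written in polynomial time.

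\medskip\noindent\textbf{From a coloring to an exact model.}
For $x\le y$ in the box, the rank of $M_x\to M_y$ is
\[
\dim F_{\lfloor x\rfloor}-\dim\big(F_{\lfloor x\rfloor}\cap F'_{\lfloor y\rfloor-T\one}\big).
\]
By \eqref{eq:see}, the ranks along diagonal lines are the same for every choice of nonzero vectors $v_u$ that are nonparallel for adjacent vertices. So are the diagonal barcodes. If $\Gamma$ is $3$-colorable, we can choose all the $v_u$ among the three standard basis vectors. The module then splits along that basis into three modules $k^A$ with $A$ convex. It is an exact model of $M$ on $\LL$.

\medskip\noindent\textbf{From a model to a coloring.}
Suppose $\err(M)<1/2$, and take an interval decomposable $N$ with $E_{M,N}<1/2$ everywhere. For $x\in Z$ and $t\in\Z$, write $x[t]=x+(t+\frac12)\one$. On the line through $x$, all endpoints of bars of $M$ are integer points. So Lemma~\ref{lem:transfer} applies with $\eps=1/2$ to any two distinct points $x[s],x[t]$.

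We have $M_{x[t]}=V$, with identity maps, for $1\le t\le T-1$. Fix $x^0\in Z$. Exactly three summands of $N$ contain $x^0[1]$ and $x^0[T-1]$. For every $x\in Z$,
\[
x^0[1]\le x[4w]\le x[5w]\le x^0[T-1].
\]
So these three summands contain $x[4w]$ and $x[5w]$, and by Lemma~\ref{lem:transfer} no other summand contains both.

For $x\in A_u$, the rank from $x[0]$ to $x[5w]$ is $1$, so exactly one of the three contains $x[0]$. By convexity it is the same summand for comparable points of $A_u$, and hence throughout $A_u$. Call it $\xi_u$. For $x\in B_u$, the rank from $x[4w]$ to $x[T]$ is $2$, so exactly one of the three misses $x[T]$. Again it is constant on $B_u$. Call it $\zeta_u$.

For $x\in A_u\cap B_{u'}$, the rank from $x[0]$ to $x[T]$ is $0$ if $u=u'$ and $1$ if $u\to u'$. Thus $\xi_u=\zeta_u$ for all $u$, and $\xi_u\ne\zeta_{u'}=\xi_{u'}$ along every edge. So $\xi$ is a proper $3$-coloring.
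\end{proof}

\section{Conclusion}

The guarantee \eqref{eq:lcb} holds for all finitely presented modules and all $\delta$ exactly when there are at most two parameters, and then it holds with error zero. With more parameters, treating each row of lines separately is optimal in the worst case, up to a constant depending on $n$. Two questions remain open.

\begin{enumerate}
\item Theorem~\ref{thm:char} assumes that the family of lines is connected. For an arbitrary family, lying in a real tree inside $\LL$ is sufficient and the four-point condition is necessary. We do not know the exact condition, even for three lines.
\item The constant in Theorem~\ref{thm:main}(ii) comes from Ramsey's theorem and from the packing of boxes. Its best dependence on $n$ is not determined here.
\end{enumerate}

\end{document}
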